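\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\title{Short differences and sum sets of convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that if $A,B\subseteq\R$ are finite and each of $f,g$ is strictly convex or strictly concave, then for every $\epsilon>0$
\[
|A+B||f(A)+g(B)|\gg_\epsilon (|A||B|)^{\frac{21}{16}-\epsilon}.
\]
This improves the exponent $49/38$ of Stevens and Warren and the later exponent $75/58$ of Zhi. The new exponent carries over to the set $A+f(A)$ and to the asymmetric sum-product problem. A second estimate improves on Zhi's bound whatever the relative sizes of $A$ and $B$.

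The proof uses the sixth moment theorem of Cushman, Demeter and Wu. The main new step converts additive energy carried by very popular differences into energy carried by pairs of nearby points, where convexity can be used a second time.
\end{abstract}

\section*{Introduction}

For finite sets $A,B\subseteq\R$ and a function $f$, write
\[
A+B=\{a+b:a\in A,\ b\in B\},\qquad AB=\{ab:a\in A,\ b\in B\},\qquad f(A)=\{f(a):a\in A\}.
\]
The image of $\{1,\dots,n\}$ under an increasing convex function\footnote{Convexity and concavity are always meant in the strict sense, and each function is defined on an open interval containing the set to which it is applied.} is called a \emph{convex set}. A conjecture of Erd\H{o}s, recorded by Hegyv\'ari \cite{hegyvari}, predicts that such a set has almost as many sums as its size allows.\footnote{We write $X\ll Y$, or $Y\gg X$, if $X\leq CY$ for a constant $C$. In the introduction, $X\lesssim Y$ and $Y\gtrsim X$ mean that $X\leq C_\epsilon N^\epsilon Y$ for every $\epsilon>0$, where $N$ is the largest size of the given sets. No constant depends on $f$ or $g$. The loss in Theorems \ref{thm:sw} and \ref{thm:zhi} is in fact only logarithmic.}

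\begin{conjecture}[Erd\H{o}s - Hegyv\'ari]\label{conj}
Every finite convex set $A\subseteq\R$ satisfies $|A+A|\gtrsim|A|^2$.
\end{conjecture}

More generally, one expects that a set and its image under a convex function cannot both have few sums. Elekes, Nathanson and Ruzsa \cite{enr} deduced from the Szemer\'edi-Trotter theorem that each of
\[
|A+f(A)|\qquad\text{and}\qquad |A+A|+|f(A)+f(A)|
\]
is $\gg|A|^{5/4}$. Li and Roche-Newton \cite{lrn} raised the first exponent to $24/19$, and Shkredov \cite{shkredovst} raised the second to $100/79$. Stevens and Warren \cite{sw} improved both results by means of a single inequality for two sets and two functions.

\begin{theorem}[Stevens, Warren]\label{thm:sw}
If $A,B\subseteq\R$ are finite and each of $f,g$ is convex or concave, then
\[
|A+B||f(A)+g(B)|\gtrsim(|A||B|)^{49/38}.
\]
\end{theorem}

Bloom \cite{bloom} recovered the case $A=B$, $f=g$ from a general theory of sets with third moment control. Building on that theory, and on refinements due to Cushman \cite{cushman} and to Zhang, Wang and Zeng \cite{zwz}, Zhi \cite{zhi} obtained the following.

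\begin{theorem}[Zhi]\label{thm:zhi}
Under the hypotheses of Theorem \ref{thm:sw}, if $|A|\leq|B|$ then
\[
|A+B||f(A)+g(B)|\gtrsim(|A||B|)^{75/58}\left(|B|/|A|\right)^{20/87}.
\]
\end{theorem}

Here $49/38=1.2894\ldots$ and $75/58=1.2931\ldots$. When $A=B$ and $f=g$, an estimate of Jia and Shen \cite[Theorem 2]{jiashen}, combined with the decomposition in \cite{bloom}, gives $1.2938\ldots$.

All of these results rest on the Szemer\'edi-Trotter theorem. A different tool was recently supplied by Cushman, Demeter and Wu \cite[Theorem 1.1]{cdw}.

\begin{theorem}[Cushman, Demeter, Wu]\label{thm:cdw}
For every $\epsilon>0$ there is a constant $C_\epsilon$ with the following property. If $f:\R\to\R$ is convex and $P$ is a finite subset of its graph, then at most $C_\epsilon|P|^{3+\epsilon}$ sextuples of points of $P$ satisfy
\[
p+p'+p''=q+q'+q''.
\]
\end{theorem}

They used it to prove $|A+A|\gtrsim|A|^{8/5}$ for convex sets. On the scale of Theorem \ref{thm:sw} this is the exponent $13/10$, in the special case $A=B=\{1,\dots,n\}$, $f=g$.

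\subsection*{Main results}

We bring Theorem \ref{thm:cdw} to bear on arbitrary sets, and go beyond $13/10$ to $21/16=1.3125$.

\begin{theorem}\label{thm:main}
If $A,B\subseteq\R$ are finite and each of $f,g$ is convex or concave, then
\[
|A+B|^{16}|f(A)+g(B)|^{16}\gtrsim(|A||B|)^{21}.
\]
\end{theorem}

The substitutions used in \cite{sw} now give three corollaries. The first concerns the two quantities with which we began.

\begin{corollary}
If $A\subseteq\R$ is finite and $f$ is convex, then
\[
|A+f(A)|\gtrsim|A|^{21/16},\qquad |A+A|+|f(A)+f(A)|\gtrsim|A|^{21/16}.
\]
\end{corollary}

For the first bound, restrict $f$ to an interval of monotonicity containing a positive proportion of $A$, and take $B=f(A)$ and $g=f^{-1}$. For the second, take $B=A$ and $g=f$.

Next, we may pass to subsets of constant sign and take $f(x)=g(x)=\log|x|$. This gives an asymmetric sum-product estimate.

\begin{corollary}
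If $A,B\subseteq\R\setminus\{0\}$ are finite, then $|A+B||AB|\gtrsim(|A||B|)^{21/16}$.
\end{corollary}

Lastly, on each component of $\R\setminus\{0,-1\}$, the quantity $\log|a+1|$ is a convex or concave function of $\log|a|$. We therefore obtain bounds for products of shifts.

\begin{corollary}
If $A,B\subseteq\R\setminus\{0,-1\}$ are finite, then
\[
|A(A+1)|\gtrsim|A|^{21/16},\qquad |AB||(A+1)(B+1)|\gtrsim(|A||B|)^{21/16}.
\]
\end{corollary}

When $B$ is much larger than $A$, the last factor in Theorem \ref{thm:zhi} outweighs the gain in Theorem \ref{thm:main}. A simpler form of our argument covers this range, and increases both exponents of Theorem \ref{thm:zhi}.

\begin{theorem}\label{thm:unbalanced}
Under the hypotheses of Theorem \ref{thm:main},
\[
|A+B||f(A)+g(B)|\gtrsim|A|^{16/15}|B|^{23/15}=(|A||B|)^{13/10}\left(|B|/|A|\right)^{7/30}.
\]
\end{theorem}

\subsection*{Techniques}

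We cut the planar set $\{(a,f(a)):a\in A\}$ into about $|A|^{1/2}$ blocks of consecutive points, and call a pair of points \emph{short} if both lie in one block. The proof has four steps.
\begin{enumerate}
\item We prove third and sixth moment estimates in the plane which are adapted to the blocks (Lemmas \ref{lem:third} and \ref{lem:sixth}).
\item After passing to a positive proportion of $A$, each planar estimate gives a bound for a product of two quantities, one attached to $A$ and the other to $f(A)$ (Proposition \ref{prop:reg}).
\item Using the identity $a-a'=(a+b)-(a'+b)$, we bound two energies in terms of the sum sets (Proposition \ref{prop:energy}). One is the $3/2$ moment energy. The other counts short pairs only.
\item We show that one of these two energies must be large.
\end{enumerate}

The second step plays the part of the decomposition results of Shakan \cite{shakan}, Xue \cite{xue}, Stevens and Warren \cite{sw} and Bloom \cite{bloom}. We need to regularise Fourier level sets as well as energies, and we do so with the minimax theorem. The count in the third step originates with Schoen and Shkredov \cite{ss}. The use of popular sums in it is due to Rudnev and Stevens \cite{rs} and Cushman \cite{cushman}, and we carry it out one difference at a time, as in \cite[Lemma 3.1]{zhi}. For convex sets, such a count was combined with Theorem \ref{thm:cdw} in \cite{cdw}.

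The gain over $13/10$ comes from the fourth step. Small sum sets force large additive energy. If this energy is carried by differences with few representations, then the $3/2$ moment energy is large too. Otherwise, a typical difference $x$ has so many representations that we can find two of them, $(a,a+x)$ and $(a',a'+x)$, lying close together. Reading this parallelogram the other way, we see two short pairs with the same difference $a-a'$. Exchanging the sides of a parallelogram is familiar from the dual sets of Bateman and Katz \cite{bk} and Shkredov \cite{shkredovhigher}. What it achieves here is to move the energy onto short pairs, where the fact that a chord vector determines its endpoints is a much stronger constraint.

We do not expect $21/16$ to be optimal. The example $A=B=\{1,\dots,n\}$ shows that the exponent cannot exceed $3/2$, and the value $3/2$ would imply Conjecture \ref{conj}. A nearer target is $4/3$. Inequality \eqref{eq:global} below would give this if the energy were always carried by differences that account for a positive proportion of all pairs. We have not been able to reach $4/3$ without such an assumption.

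\section{Preliminaries}

From now on $\epsilon\in(0,1)$ is fixed, and implied constants may depend on it. We write $X\lesssim Y$ for $X\ll N^{C\epsilon}Y$, where $C$ is absolute and $N$ is the largest size of the given sets. As $\epsilon$ is arbitrary, this suffices for the theorems above.

Let $r_{A-B}(x)$ be the number of pairs $(a,b)\in A\times B$ with $a-b=x$. Put $\E_k(A,B)=\sum_xr_{A-B}(x)^k$ and $\E_k(A)=\E_k(A,A)$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:cs}
\frac{|A|^2|B|^2}{|A+B|}\leq\E_2(A,B)=\sum_xr_{A-A}(x)r_{B-B}(x).
\end{equation}

A \emph{chain} is a finite subset $P$ of the graph of a convex or concave function, ordered by the first coordinate, along which the second coordinate is strictly monotone. Any finite subset of such a graph contains a chain of at least half its size. We write points as $p=(p_1,p_2)$, and for $X\subseteq P$ we write $X_1$ and $X_2$ for the two projections of $X$. Both projections are monotone and injective. Theorem \ref{thm:cdw} applies to every chain: after a reflection if necessary, a chain lies on the graph of a convex function defined on all of $\R$.

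For a chain $P$ of size $n$ and each integer $1\leq K\leq n$, we fix a partition of $P$ into $K$ \emph{blocks} of consecutive points, each of size at most $2n/K$. The letters $I$ and $J$ always denote blocks. For $X\subseteq P$ and $j\in\{1,2\}$, define
\[
r^K_{X_j}(y)=\sum_Ir_{(X\cap I)_j-(X\cap I)_j}(y),\qquad
\E_3^K(X_j)=\sum_{I,J}\E_3\big((X\cap I)_j,(X\cap J)_j\big).
\]
For $K=1$ these are $r_{X_j-X_j}(y)$ and $\E_3(X_j)$. Two elementary facts will be used repeatedly.
\begin{itemize}
\item[(F1)] A non-zero vector has at most one representation $p-p'$ with $p,p'\in P$. This holds because $f(x+h)-f(x)$ is strictly monotone in $x$ when $h\neq0$.
\item[(F2)] If $C_1<\dots<C_K$ and $C'_1<\dots<C'_K$ are two families of disjoint intervals, then a real number lies in at most $2K$ of the intervals $C_i+C'_{i'}$. Indeed, those with a given value of $i-i'$ are disjoint. By reflection, the same bound holds for the intervals $C_i-C'_{i'}$.
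\end{itemize}
We apply (F2) to the convex hulls of the projections of blocks.

The coordinates of the chains under consideration generate a subgroup of $\R$ isomorphic to some $\mathbb Z^d$. Let $\T$ be its group of characters, a torus with Haar probability measure. For a finitely supported function $\sigma$ on this subgroup, put $\widehat\sigma(\xi)=\sum_y\sigma(y)\xi(y)$. For a real function $w$ on $P$ and a set $X\subseteq P$, define
\[
S^K_jw(\xi)=\sum_I\Big|\sum_{p\in I}w(p)\xi(p_j)\Big|^2,\qquad
U^K_X(\xi,\eta)=\sum_I\Big|\sum_{p\in X\cap I}\xi(p_1)\eta(p_2)\Big|^2.
\]

\subsection{Energy Bounds in the Plane}

Our first lemma replaces the Szemer\'edi-Trotter theorem. Its proof is a count of neighbouring points, in the manner of Solymosi \cite{solymosi} and of Bradshaw, Hanson and Rudnev \cite{bhr}.

\begin{lemma}\label{lem:third}
Let $P$ be a chain of size $n$ and let $K=\lfloor\sqrt n\rfloor$. For blocks $I,J,J'$ and $t\in\R^2$, let
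\[
\nu(I,J,J',t)=|\{p\in I:p+t\in J_1\times J'_2\}|.
\]
Then $\sum_{I,J,J',t}\nu(I,J,J',t)^3\lesssim n^3$.
\end{lemma}

\begin{proof}
Since $\sum\nu=n^3$, the terms with $\nu=1$ are acceptable. Put $\ell=2n/K$, so that $\nu\leq\ell\ll\sqrt n$. Let $2\leq k\leq\ell$, and consider a quadruple $(I,J,J',t)$ with $\nu\geq k$.

As $p$ runs in order through the points counted by $\nu$, the position of $p_1+t_1$ in $P_1$ changes monotonically, by at most $\ell$ in total. The same is true of the position of $p_2+t_2$ in $P_2$. Hence in at least half of the $\nu-1$ steps $p\to p'$, both positions change by at most $4\ell/(\nu-1)\leq8\ell/k$.

For such steps there are $O(n^2\ell^2/k^2)$ possible pairs $(p+t,p'+t)$ of points of $P_1\times P_2$. By (F1), this pair determines $p$, and with it $t,I,J$ and $J'$. Therefore $O(n^2\ell^2/k^3)=O(n^3/k^3)$ quadruples have $\nu\geq k$. Summing over dyadic $k$ proves the lemma.
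\end{proof}

The next lemma is essentially the second key estimate of \cite{cdw}, combined with Theorem \ref{thm:cdw}. We repeat the argument of that paper in the form that we need.

\begin{lemma}\label{lem:sixth}
Let $P$ be a chain of size $n$, let $X\subseteq P$ and let $1\leq K\leq n$. Then
\[
\big\|U^K_X-|X|\big\|_{3}\lesssim nK^{-1/3}.
\]
\end{lemma}

\begin{proof}
Blocks with one point contribute nothing, so we ignore them. For every other block $I$, let $\alpha_I$ and $\alpha'_I$ be the least and greatest slopes of its chords. Let $\Pi_I$ be the Fourier projection on $\T^2$ to the frequencies in the cone
\[
\{y\in\R^2:y_1>0,\ \alpha_Iy_1\leq y_2\leq\alpha'_Iy_1\}.
\]
By strict convexity or concavity these cones are disjoint. With $F_I=\sum_{p\in X\cap I}\xi(p_1)\eta(p_2)$, we have
\[
U^K_X-|X|=2\operatorname{Re}\sum_I\Pi_I\big(|F_I|^2\big).
\]

For $1<q<\infty$, the projection to a half-plane has norm $O_q(1)$ on $L^q(\T^2)$. This follows from the theorem of M. Riesz on the circle (see \cite[Section 8.7]{rudin}). Indeed, on a finite set of frequencies $y\in\mathbb Z^{2d}$ the half-plane agrees with a set $\{k\cdot y>c\}$ for some integer vector $k$, and one applies that theorem on each circle in direction $k$. Each cone is an intersection of three half-planes, so $\Pi_I$ also has norm $O_q(1)$.

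The map $(h_I)_I\mapsto\sum_I\Pi_Ih_I$ thus has norm $O_q(K)$ from $\ell^q(L^q)$ to $L^q$. By orthogonality it has norm at most $1$ from $\ell^2(L^2)$ to $L^2$. For $q>3$, the Riesz-Thorin theorem bounds its norm from $\ell^3(L^3)$ to $L^3$ by $O_q(K^{q/(3q-6)})$. Taking $q$ large in terms of $\epsilon$, and applying Theorem \ref{thm:cdw} to each set $X\cap I$, we obtain
\[
\big\|U^K_X-|X|\big\|_3^3\lesssim K\sum_I\|F_I\|_6^6\lesssim K^2(n/K)^3.\qedhere
\]
\end{proof}

\subsection{Regularisation Results}

To compare the two projections of a chain, we must rule out that one is structured on one part of the chain while the other is structured on a different part. The following lemma does this for several notions of structure at once. Each notion is encoded by a convex set of test functions.

\begin{lemma}\label{lem:minimax}
Let $P$ be a set of size $n\geq2$, and let $\V_1,\dots,\V_L\subseteq\R^P$ be convex sets. Suppose that their members are bounded in absolute value by $n^6$, and that each $\V_i$ has a member which is at least $n^{-6}$ everywhere. Then there are a set $X\subseteq P$ with $|X|\gg_Ln$ and a function $w$ on $P$ with $1_X\leq w\leq4$ such that the following holds. For each $i$ there are $v_i\in\V_i$ and $c_i>0$ with
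\[
v_i\geq c_i\ \text{ on }X\qquad\text{and}\qquad\sup_{v\in\V_i}\langle v,w\rangle\leq2n^{1+\epsilon}c_i.
\]
\end{lemma}

\begin{proof}
We maintain a set $Y\subseteq P$, functions $v_i\in\V_i$ and numbers $c_i$ such that $v_i\geq c_i$ on $Y$. At the start, $Y=P$ and $c_i=n^{-6}$.

Let $\mathcal M$ be the compact convex set of probability measures $\mu$ on $Y$ with $\mu\leq2/|Y|$ pointwise. Let $\V$ be the convex hull of the sets $c_i^{-1}\V_i$. By the minimax theorem \cite{sion}, either some $\mu\in\mathcal M$ has $\langle v,\mu\rangle\leq n^\epsilon$ for all $v\in\V$, or some $v\in\V$ has $\langle v,\mu\rangle>n^\epsilon$ for all $\mu\in\mathcal M$.

In the first case we stop, and put $w=2|Y|\mu$ and $X=\{w\geq1\}$. Since $2|Y|=\sum w\leq|Y|+4|X|$, we have $|X|\geq|Y|/4$. The bound on $\langle v,w\rangle$ is immediate.

In the second case $v>n^\epsilon$ on more than half of $Y$, since otherwise the uniform measure on the remaining points would belong to $\mathcal M$. Write $v$ as a convex combination of functions $c_i^{-1}v'_i$ with $v'_i\in\V_i$. For some $i$, the inequality $v'_i>n^\epsilon c_i$ holds on at least $|Y|/2L$ points of $Y$. Replace $Y$ by the set of these points, $v_i$ by $v_i'$ and $c_i$ by $n^\epsilon c_i$, and repeat.

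No $c_i$ can exceed $n^6$, so the second case occurs at most $12L/\epsilon$ times. Hence $|Y|\gg_Ln$ when we stop.
\end{proof}

Combining the three lemmas gives the regularisation that we shall use. Its proof is in the appendix.

\begin{proposition}\label{prop:reg}
Let $P$ be a chain of size $n\geq2$, and let $\mathcal K$ be a set of at most three integers in $[1,n]$. There are a set $X\subseteq P$ with $|X|\gg n$ and a function $w$ on $P$ with $1_X\leq w\leq4$ having the following properties.
\begin{enumerate}
\item[(i)] If $X'\subseteq X$ and $|X'|\geq|X|/8$, then $\E_2(X'_j)\gtrsim\E_2(X_j)$ for $j=1,2$.
\item[(ii)] For $K=1$ and for $K=\lfloor\sqrt n\rfloor$, we have $\E_3^K(X_1)\E_3^K(X_2)\lesssim n^7K^{-4}$.
\item[(iii)] For each $K\in\mathcal K$, the function
\[
\Phi_K(\xi,\eta)=Kn^{-3}\,S_1^Kw(\xi)\,S_2^Kw(\eta)
\]
is a sum of non-negative functions $\Phi'_K$ and $\Phi''_K$ with $\|\Phi'_K\|_\infty\lesssim1$ and $\|\Phi''_K\|_3\lesssim K^{-1/3}$.
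\end{enumerate}
\end{proposition}

\section{Auxiliary energy bounds}\label{sec:aux}

Throughout this section $P$ and $Q$ are chains of sizes $n,m\geq2$. Put
\[
R_j=\frac{nm}{|P_j+Q_j|},\qquad R=R_1R_2.
\]
Our aim is an upper bound for $R$. Let $\mathcal K$ consist of those of $1,\lfloor\sqrt n\rfloor,\lfloor\sqrt m\rfloor$ that do not exceed $\min(n,m)$. Proposition \ref{prop:reg}, applied to $P$, gives $X$, $w$ and the functions $\Phi_K$. Applied to $Q$ it gives objects that we call $Y$, $w'$ and $\Psi_K$.

We first show that a difference with many short representations is a difference of many pairs of popular sums, unless there are many collisions. In the statement, $\sigma_j$ counts the pairs of sums and $\omega_j$ counts the collisions.

\begin{lemma}\label{lem:triples}
Let $K=1$ or $K=\lfloor\sqrt n\rfloor$, and suppose that $K\leq m$. There are a set $X'\subseteq X$ with $|X'|\geq\frac34|X|$, and finitely supported non-negative functions $\sigma_j,\omega_j$ for $j=1,2$, such that
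\begin{align}
mR_j\,r^K_{X'_j}(y)&\lesssim\big(\sigma_j(y)\omega_j(y)\big)^{1/2}\quad\text{for all }y,\label{eq:pointwise}\\
0\leq\widehat\sigma_j&\leq2K\,S^K_jw\cdot S^K_jw',\label{eq:sigma}\\
\|\omega_1\|_1\|\omega_2\|_1&\lesssim n^{14/3}m^{7/3}K^{-2}.\label{eq:omega}
\end{align}
\end{lemma}

\begin{proof}
Fix $j$, and cut both $P$ and $Q$ into $K$ blocks. To a block $I$ of $P$ and a block $J$ of $Q$ we attach the convex hull of $I_j+J_j$. We sort these $K^2$ intervals into classes as follows. Choose a left endpoint $z$ which is a median of all the left endpoints. The intervals containing $z$ form one class. Repeat the procedure separately for the intervals lying wholly to the left of $z$ and for those lying wholly to the right.

By (F2), each class has at most $2K$ members. The left and right families each contain at most half of the intervals, and no number is covered by both. Hence each real number is covered by $O(\log2K)$ classes.

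For a class $c$, define
\[
F_c(s)=\sum_{(I,J)\in c}\ \sum_{\substack{p\in I,\ q\in J\\p_j+q_j=s}}w(p)w'(q),\qquad\text{and let}\qquad
\sigma_j(y)=\sum_c\sum_sF_c(s+y)F_c(s).
\]
Then $\widehat\sigma_j=\sum_c|\widehat F_c|^2$, and Cauchy-Schwarz within each class gives \eqref{eq:sigma}.

Call $(p,q)\in X\times Y$ \emph{popular} if $F_c(p_j+q_j)\geq\theta R_j$, where $c$ is the class of the blocks containing $p$ and $q$, and $\theta>0$ is to be chosen. The supports of the $F_c$ have total size $O(|P_j+Q_j|\log2K)$, and $w(p)w'(q)\geq1$ on $X\times Y$. So there are $O(\theta nm\log2K)$ unpopular pairs. We choose $\theta\gg1/\log2K$ so that there are at most $|X||Y|/32$. Then at most $|X|/8$ points $p\in X$ lie in more than $|Y|/4$ unpopular pairs. Deleting these points, for both values of $j$, leaves the set $X'$.

Let $N_y(s)$ count the triples $(p,p',q)\in X\times X\times Y$ for which $p$ and $p'$ lie in one block and
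\[
p_j-p'_j=y,\qquad p'_j+q_j=s.
\]
Put $\omega_j(y)=\sum_sN_y(s)^2$. For fixed $y$, at least $r^K_{X'_j}(y)|Y|/2$ of these triples have both $(p,q)$ and $(p',q)$ popular. The two pairs belong to the same class, and their sums are $s+y$ and $s$. Each value of $s$ that occurs for such a triple therefore contributes at least $(\theta R_j)^2$ to $\sigma_j(y)$. Thus at most $\sigma_j(y)/(\theta R_j)^2$ values occur, and Cauchy-Schwarz gives
\[
\Big(\tfrac12r^K_{X'_j}(y)|Y|\Big)^2\leq\frac{\sigma_j(y)}{(\theta R_j)^2}\,\omega_j(y).
\]
This proves \eqref{eq:pointwise}.

Finally, two triples $(p,p',q)$ and $(\tilde p,\tilde p',\tilde q)$ give the same $y$ and $s$ exactly when the numbers $p_j-\tilde p_j$, $p'_j-\tilde p'_j$ and $\tilde q_j-q_j$ have a common value $t$. Hence
\[
\|\omega_j\|_1=\sum_t\sum_{I,I'}r_{Y_j-Y_j}(t)\,r_{(X\cap I)_j-(X\cap I')_j}(t)^2\leq\big(2K\,\E_3(Y_j)\big)^{1/3}\E_3^K(X_j)^{2/3}.
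\]
Here we used H\"older's inequality, noting that by (F2) at most $2K$ pairs $(I,I')$ of blocks of $P$ contribute for each $t$. By Proposition \ref{prop:reg}(ii), the product of these bounds over $j$ is $\lesssim K^{2/3}m^{7/3}(n^7K^{-4})^{2/3}$. This proves \eqref{eq:omega}.
\end{proof}

The two choices of $K$ lead to the two estimates on which the paper rests.

\begin{proposition}\label{prop:energy}
There is a set $Z\subseteq X$ with $|Z|\geq|X|/2$ such that
\begin{equation}\label{eq:global}
\E_{3/2}(Z_1)\E_{3/2}(Z_2)\lesssim\frac{n^{16/3}m^{2/3}}{R},
\end{equation}
and such that, if $K=\lfloor\sqrt n\rfloor\leq m$, then also
\begin{equation}\label{eq:local}
\sum_{y\in\Delta}r^K_{Z_1}(y_1)\,r^K_{Z_2}(y_2)\lesssim\frac{n^{43/12}m^{2/3}}{R}.
\end{equation}
Here $\Delta\subseteq\R^2$ is the set of vectors $p-p'$ with $p$ and $p'$ distinct points in one of the $K$ blocks of $P$.
\end{proposition}

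\begin{proof}
Both left-hand sides are monotone in $Z$. It is therefore enough to prove each estimate for the corresponding set $X'$ from Lemma \ref{lem:triples}, and to take $Z$ to be the intersection of these sets.

For \eqref{eq:global}, use Lemma \ref{lem:triples} with $K=1$. By \eqref{eq:pointwise} and Cauchy-Schwarz,
\[
\big(mR_j\E_{3/2}(X'_j)\big)^2\lesssim\|\omega_j\|_1\sum_yr_{X'_j-X'_j}(y)\sigma_j(y).
\]
Since $w\geq1_{X'}$ and $\sigma_j\geq0$, Parseval's identity and \eqref{eq:sigma} bound the last sum by
\[
\sum_{p,p'\in P}w(p)w(p')\sigma_j(p_j-p'_j)=\int S^1_jw\cdot\widehat\sigma_j\leq2\int(S^1_jw)^2\,S^1_jw'.
\]
The product of the right-hand sides over $j$ is $4n^6m^3\iint\Phi_1^2\Psi_1$. This is $\lesssim n^6m^3$, because Proposition \ref{prop:reg}(iii) gives $\|\Phi_1\|_3,\|\Psi_1\|_3\lesssim1$. Together with \eqref{eq:omega}, we obtain
\[
\big(m^2R\,\E_{3/2}(X'_1)\E_{3/2}(X'_2)\big)^2\lesssim n^{32/3}m^{16/3},
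\]
which is \eqref{eq:global}.

For \eqref{eq:local}, use Lemma \ref{lem:triples} with $K=\lfloor\sqrt n\rfloor$. This time we multiply the two cases of \eqref{eq:pointwise} before summing. Since $\sum_{y\in\Delta}\omega_1(y_1)\omega_2(y_2)\leq\|\omega_1\|_1\|\omega_2\|_1$, Cauchy-Schwarz and \eqref{eq:omega} give
\begin{equation}\label{eq:localcs}
\Big(m^2R\sum_{y\in\Delta}r^K_{X'_1}(y_1)r^K_{X'_2}(y_2)\Big)^2\lesssim\frac{n^{14/3}m^{7/3}}{K^2}\sum_{y\in\Delta}\sigma_1(y_1)\sigma_2(y_2).
\end{equation}
Put $u=U^K_P/n$. By Parseval's identity and \eqref{eq:sigma},
\begin{equation}\label{eq:parseval}
\sum_{y\in\Delta}\sigma_1(y_1)\sigma_2(y_2)\leq\iint U^K_P(\xi,\eta)\widehat\sigma_1(\xi)\widehat\sigma_2(\eta)\leq4n^4m^3\iint u\,\Phi_K\Psi_K.
\end{equation}

We claim that the last integral is $\lesssim1/K$. We have $\int S^K_jw=\sum_pw(p)^2\leq16n$, so that $\|\Phi_K\|_1\ll K/n\leq1/K$. Proposition \ref{prop:reg}(iii) then gives
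\[
\|\Phi_K\|_3^3\ll\|\Phi'_K\|_\infty^2\|\Phi_K\|_1+\|\Phi''_K\|_3^3\lesssim1/K.
\]
Moreover $u\Psi_K\lesssim1+(u-1)^2+(\Psi''_K)^2$ pointwise. By H\"older's inequality, Lemma \ref{lem:sixth} and Proposition \ref{prop:reg}(iii),
\[
\iint u\,\Phi_K\Psi_K\lesssim\|\Phi_K\|_1+\|\Phi_K\|_3\big(\|u-1\|_3^2+\|\Psi''_K\|_3^2\big)\lesssim1/K,
\]
as claimed. By \eqref{eq:parseval}, the right-hand side of \eqref{eq:localcs} is now $\lesssim n^{26/3}m^{16/3}K^{-3}\ll n^{43/6}m^{16/3}$. Taking square roots gives \eqref{eq:local}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Choose chains $P\subseteq\{(a,f(a)):a\in A\}$ and $Q\subseteq\{(b,g(b)):b\in B\}$ of sizes $n\geq|A|/2$ and $m\geq|B|/2$. In the notation of Section \ref{sec:aux},
\begin{equation}\label{eq:reduction}
|A+B||f(A)+g(B)|\geq|P_1+Q_1||P_2+Q_2|=\frac{n^2m^2}{R},
\end{equation}
so we must show that $R\lesssim(nm)^{11/16}$. The middle expression is at least $\max(n,m)^2$, which is at least $(nm)^{4/3}$ if $m\leq\sqrt n$ or $n\leq\sqrt m$. We may therefore assume that $m>\sqrt n$ and $n>\sqrt m$.

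Let $X$ and $Y$ be as in Section \ref{sec:aux}, and write $E_j=\E_2(X_j)$ and $E=E_1E_2$. The main task is to prove that
\begin{equation}\label{eq:key}
ER\lesssim n^{73/12}m^{2/3}.
\end{equation}
Let $Z$ be given by Proposition \ref{prop:energy}, and let $K=\lfloor\sqrt n\rfloor$.

\subsection{Popular differences}

For $p\in Z$, put
\[
d_j(p)=\sum_{x\,:\,p_j+x\in Z_j}r_{Z_j-Z_j}(x).
\]
For any $Z'\subseteq Z$ we have $\sum_{p\in Z'}d_j(p)\geq\E_2(Z'_j)$. Take $Z'$ to consist of the $\lceil|Z|/4\rceil$ points at which $d_j$ is smallest. Proposition \ref{prop:reg}(i) applies to $Z'$, and shows that $d_j(p)\gtrsim E_j/n$ for all but at most a quarter of the points of $Z$. Thus at least half of the points satisfy this for both $j$.

By dyadic pigeonholing, there are $\tau_1,\tau_2\geq1$ such that, with
\[
D_j=\{x:\tau_j\leq r_{Z_j-Z_j}(x)<2\tau_j\},
\]
there are $\gtrsim n$ points $p\in Z$ satisfying
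\begin{equation}\label{eq:degree}
|\{x\in D_j:p_j+x\in Z_j\}|\gtrsim\frac{E_j}{n\tau_j}\qquad\text{for both }j=1,2.
\end{equation}
Write $\tau=\tau_1\tau_2$. Summing \eqref{eq:degree} over these points gives $\sum_{x\in D_j}r_{Z_j-Z_j}(x)\gtrsim E_j/\tau_j$, and so
\begin{equation}\label{eq:threehalves}
\E_{3/2}(Z_1)\E_{3/2}(Z_2)\gtrsim E\tau^{-1/2}.
\end{equation}

Now let $D=D_1\times D_2$. For $x\in D$ put $Z(x)=\{p\in Z:p+x\in Z_1\times Z_2\}$, and let $M$ be the mean of $|Z(x)|$ over $x\in D$. Multiplying the two cases of \eqref{eq:degree} and summing over $p$ gives the first of the bounds
\begin{equation}\label{eq:mean}
|D|M\gtrsim\frac{E}{n\tau},\qquad M\gtrsim\frac{\tau}{n}.
\end{equation}
The second follows from the first, since $|D_j|\tau_j^2\leq E_j$.

\subsection{The two cases}

Suppose first that $M\leq6K$. Then $\tau\lesssim n^{3/2}$ by \eqref{eq:mean}. Comparing \eqref{eq:threehalves} with \eqref{eq:global}, we find
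\[
ER\lesssim n^{3/4}\cdot n^{16/3}m^{2/3}=n^{73/12}m^{2/3}.
\]

Suppose instead that $M>6K$. To each $p\in Z(x)$ we attach the three blocks $I,J,J'$ of $P$ for which $p\in I$ and $p+x\in J_1\times J'_2$. Each of the three moves monotonically as $p$ runs through $Z(x)$ in order. Hence $Z(x)$ splits into at most $3K$ groups, on each of which all three are constant.

Let $T$ be the number of triples $(x,p,p')$ with $x\in D$ and with $p\neq p'$ in the same group of $Z(x)$. By Cauchy-Schwarz and \eqref{eq:mean},
\[
T\geq\sum_{x\in D}\left(\frac{|Z(x)|^2}{3K}-|Z(x)|\right)\geq|D|M\left(\frac{M}{3K}-1\right)\geq\frac{|D|M^2}{6K}\gtrsim\frac{E}{n^{5/2}}.
\]

For such a triple, the vector $y=p-p'$ lies in $\Delta$. For each $j$, the pair $(p_j+x_j,p'_j+x_j)$ is one of those counted by $r^K_{Z_j}(y_j)$. By (F1), $y$ determines $p$ and $p'$, and the two pairs then determine $x$. Consequently
\[
T\leq\sum_{y\in\Delta}r^K_{Z_1}(y_1)\,r^K_{Z_2}(y_2),
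\]
and \eqref{eq:local} gives
\[
ER\lesssim n^{5/2}\cdot n^{43/12}m^{2/3}=n^{73/12}m^{2/3}.
\]
So \eqref{eq:key} holds in both cases.

\subsection{Conclusion}

The construction of $X$ and $Y$ is symmetric in $P$ and $Q$. Hence, with $E'=\E_2(Y_1)\E_2(Y_2)$, we also have $E'R\lesssim m^{73/12}n^{2/3}$. By \eqref{eq:cs} and Cauchy-Schwarz,
\[
nmR_j\ll\E_2(X_j,Y_j)\leq\E_2(X_j)^{1/2}\E_2(Y_j)^{1/2},
\]
so that $n^4m^4R^2\ll EE'$. It follows that
\[
n^4m^4R^4\ll(ER)(E'R)\lesssim(nm)^{27/4}.
\]
Thus $R\lesssim(nm)^{11/16}$, and the theorem follows from \eqref{eq:reduction}.\qed

\section{Proof of Theorem \ref{thm:unbalanced}}

Choose $P$ and $Q$ as in Section \ref{sec:main}. If one of them is a single point, the trivial bound $\max(n,m)^2$ is enough, so assume that $n,m\geq2$. Take $Y$ and $Z$ as in Section \ref{sec:aux}. By \eqref{eq:cs} and H\"older's inequality,
\[
nmR_j\ll\E_2(Z_j,Y_j)\leq\E_{3/2}(Z_j)^{2/3}\E_3(Y_j)^{1/3}.
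\]
Multiply over $j$, and apply \eqref{eq:global} together with Proposition \ref{prop:reg}(ii) for $Y$ with $K=1$. Neither estimate restricts the relative sizes of $n$ and $m$. We obtain
\[
n^2m^2R\lesssim\left(\frac{n^{16/3}m^{2/3}}{R}\right)^{2/3}m^{7/3},
\]
that is, $R\lesssim n^{14/15}m^{7/15}$. By \eqref{eq:reduction}, $|A+B||f(A)+g(B)|\gtrsim n^{16/15}m^{23/15}$.\qed

\appendix
\section*{Appendix - Proof of Proposition \ref{prop:reg}}

We apply Lemma \ref{lem:minimax} once, to $O(1/\epsilon)$ convex sets. They come in three families, one for each part of the proposition. For $u\in\R^P$, write $\widehat u_j(\xi)=\sum_pu(p)\xi(p_j)$.

\medskip\noindent\emph{First family.} For $j=1,2$, take the set of $v\in\R^P$ such that $|\langle v,u\rangle|\leq\|\widehat u_j\|_4$ for all $u\in\R^P$. This is the dual unit ball of a norm lying between $\|u\|_\infty$ and $\|u\|_1$. So it contains the constant $1/n$, and its members are bounded by $1$.

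\medskip\noindent\emph{Second family.} Here $K=\lfloor\sqrt n\rfloor$. For $j=1,2$, take the set of functions given on each block $I$ by
\[
v(p)=\sum_{J,t}h(I,J,t)1_{J_j}(p_j+t),\qquad\text{where }h\geq0\text{ and }\sum_{I,J,t}h(I,J,t)^{3/2}\leq1.
\]
This set is convex and its members are bounded by $n$. It contains the constant $1/n$, obtained by taking $h(I,I,0)=1/n$ and $h=0$ elsewhere.

\medskip\noindent\emph{Third family.} Let $K\in\mathcal K$ and $j\in\{1,2\}$, and let $\kappa\in[n^{-10},1]$ be an integer power of $n^\epsilon$. Take the set of $v\in\R^P$ for which there are numbers $\beta_I\geq0$ with $\sum_I\beta_I\leq1$, and a measurable function $h:\T\to[0,1]$ with $h(\bar\xi)=h(\xi)$ and $\int h\leq\kappa$, such that
\begin{equation}\label{eq:witness}
|\langle v,u\rangle|\leq\Big(\beta_I\int h|\widehat u_j|^2\Big)^{1/2}\quad\text{whenever $u\in\R^P$ is supported on a block $I$.}
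\end{equation}
This set is convex, because the geometric mean of two numbers is a concave function. Its members are bounded by $1$. Taking $h\equiv\kappa$ and $\beta_I=1/K$ shows that it contains the constant $(\kappa/2n)^{1/2}\geq n^{-6}$.

It will help to restate \eqref{eq:witness} in terms of the real positive semidefinite matrices
\[
G_I=\Big(\int h(\xi)\,\xi(p_j-p'_j)\,d\xi\Big)_{p,p'\in I}.
\]
If $v_I$ denotes the restriction of $v$ to $I$, then \eqref{eq:witness} says that each $\beta_IG_I-v_Iv_I^{\mathsf T}$ is positive semidefinite.

\medskip
Let $X$ and $w$ be given by Lemma \ref{lem:minimax}. We shall twice use the following observation. Suppose that $\beta_{j,I}\geq0$ and $\sum_I\beta_{j,I}\leq1$ for $j=1,2$. Then $\gg K$ of the $K$ blocks satisfy
\begin{equation}\label{eq:typical}
|X\cap I|\gg n/K,\qquad\beta_{1,I}\ll1/K,\qquad\beta_{2,I}\ll1/K.
\end{equation}
To see this, write $|X|=\delta n$. At least $\delta K/4$ blocks contain at least $\delta n/2K$ points of $X$, while for each $j$ fewer than $\delta K/16$ blocks have $\beta_{j,I}>16/(\delta K)$.

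\begin{proof}[Proof of (i)]
Let $v$ and $c$ be supplied by Lemma \ref{lem:minimax} for the $j$th set of the first family. By duality, $\|\widehat w_j\|_4\lesssim nc$. The quantity $\|\widehat w_j\|_4^4$ is a weighted count of additive quadruples and $w\geq1_X$, so it is at least $\E_2(X_j)$. Therefore
\[
\E_2(X_j)^{1/4}\lesssim nc\ll\langle v,1_{X'}\rangle\leq\E_2(X'_j)^{1/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii)]
Let $K=\lfloor\sqrt n\rfloor$. Let $v_j$ and $c_j$ be supplied for the $j$th set of the second family, and let $h_j$ be the function defining $v_j$. By the duality of $\ell^3$ and $\ell^{3/2}$,
\[
\E_3^K(X_j)^{1/3}\leq\bigg(\sum_{I,J,t}\Big(\sum_{p\in I}w(p)1_{J_j}(p_j+t)\Big)^3\bigg)^{1/3}\lesssim nc_j.
\]
Put $\beta_{j,I}=\sum_{J,t}h_j(I,J,t)^{3/2}$. For each block $I$, with $\nu$ as in Lemma \ref{lem:third}, H\"older's inequality gives
\begin{align*}
c_1c_2|X\cap I|\leq\sum_{p\in I}v_1(p)v_2(p)&=\sum_{J,J'}\sum_{t\in\R^2}h_1(I,J,t_1)h_2(I,J',t_2)\nu(I,J,J',t)\\
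&\leq(\beta_{1,I}\beta_{2,I})^{2/3}\Big(\sum_{J,J',t}\nu(I,J,J',t)^3\Big)^{1/3}.
\end{align*}
For a block satisfying \eqref{eq:typical}, the last sum is thus $\gg K(c_1c_2n)^3$. Summing over these blocks and applying Lemma \ref{lem:third}, we find that $(c_1c_2)^3\lesssim K^{-2}\ll1/n$. Hence
\[
\E_3^K(X_1)\E_3^K(X_2)\lesssim n^6(c_1c_2)^3\lesssim n^5\leq n^7K^{-4}.
\]
Finally, (F2) and H\"older's inequality give $\E_3(X_j)\leq(2K)^2\E_3^K(X_j)$. So $\E_3(X_1)\E_3(X_2)\lesssim n^7$, which is the case of a single block.
\end{proof}

\begin{proof}[Proof of (iii)]
Fix $K\in\mathcal K$. Let $\Omega_1,\Omega_2\subseteq\T$ be sets of measure at least $n^{-10}$ which are invariant under $\xi\mapsto\bar\xi$, and let $\lambda$ be the measure of $\Omega_1\times\Omega_2$. We claim that
\begin{equation}\label{eq:rectangle}
\iint_{\Omega_1\times\Omega_2}\Phi_K\leq\Lambda\big(\lambda+K^{-1/3}\lambda^{2/3}\big)
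\end{equation}
for some $\Lambda$ with $2\leq\Lambda\lesssim1$, independent of the two sets.

Choose an admissible value $\kappa_j$ with $|\Omega_j|\leq\kappa_j\leq n^\epsilon|\Omega_j|$, and consider the set in the third family with parameters $K,j,\kappa_j$. Put $\alpha=\int_{\Omega_j}S^K_jw$, which we may assume to be positive. With $h=1_{\Omega_j}$, define
\[
\beta_I=\alpha^{-1}w_I^{\mathsf T}G_Iw_I,\qquad v_I=\alpha^{-1/2}G_Iw_I.
\]
Then $\sum_I\beta_I=1$, and \eqref{eq:witness} is the Cauchy-Schwarz inequality for the form $G_I$. So $v$ belongs to the set in question, and $\langle v,w\rangle=\alpha^{1/2}$. If $v_j$ and $c_j$ are supplied by Lemma \ref{lem:minimax} for this set, it follows that
\begin{equation}\label{eq:onesided}
\int_{\Omega_j}S^K_jw\lesssim n^2c_j^2.
\end{equation}

Let $h_j$, $\beta_{j,I}$ and $G_{j,I}$ be the data belonging to $v_j$. By the Schur product theorem, entrywise multiplication preserves the semidefinite order on positive semidefinite matrices. Hence $\beta_{1,I}\beta_{2,I}$ times the entrywise product of $G_{1,I}$ and $G_{2,I}$ dominates $(v_1v_2)_I(v_1v_2)_I^{\mathsf T}$. Evaluating both forms at $1_{X\cap I}$ gives
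\[
\big(c_1c_2|X\cap I|\big)^2\leq\beta_{1,I}\beta_{2,I}\iint h_1(\xi)h_2(\eta)\Big|\sum_{p\in X\cap I}\xi(p_1)\eta(p_2)\Big|^2.
\]
For a block satisfying \eqref{eq:typical}, the integral is therefore $\gg(c_1c_2n)^2$. We sum over these blocks, and use H\"older's inequality and Lemma \ref{lem:sixth} to obtain
\[
K(c_1c_2n)^2\ll\iint h_1(\xi)h_2(\eta)U^K_X(\xi,\eta)\lesssim n\kappa_1\kappa_2+nK^{-1/3}(\kappa_1\kappa_2)^{2/3}.
\]
By \eqref{eq:onesided}, the left-hand side of \eqref{eq:rectangle} is $\lesssim Kn(c_1c_2)^2$. Since $\kappa_1\kappa_2\lesssim\lambda$, the claim follows.

Now let $\Phi''_K$ equal $\Phi_K$ where $\Phi_K>8\Lambda$ and vanish elsewhere, and put $\Phi'_K=\Phi_K-\Phi''_K$. It remains to bound $\|\Phi''_K\|_3$. We have $S^K_jw\leq16n^2$, so $\Phi_K\ll n^2$ everywhere, and both $S^K_1w$ and $S^K_2w$ are at least $1$ wherever $\Phi''_K\neq0$. That set is therefore covered by $O(\log^2n)$ products $\Omega_1\times\Omega_2$ of dyadic level sets of these two functions. The level sets are invariant under conjugation, because $w$ is real. On each product we have $\phi\leq\Phi_K<4\phi$ for some $\phi>2\Lambda$.

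If one of $\Omega_1,\Omega_2$ has measure less than $n^{-10}$, the product contributes $O(n^{-4})$ to $\|\Phi''_K\|_3^3$. Otherwise \eqref{eq:rectangle} applies, and since $\phi>2\Lambda$ it gives $\phi\lambda\leq2\Lambda K^{-1/3}\lambda^{2/3}$. The contribution is then $O(\phi^3\lambda)\lesssim1/K$. Summing over the products, we conclude that $\|\Phi''_K\|_3^3\lesssim1/K$.
\end{proof}

\end{document}
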